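\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Front acceleration in Fisher's infinitesimal model with evolving dispersal; a proof of the $t^{5/4}$ law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the spreading rate of a sexually reproducing population whose dispersal ability is inherited according to Fisher's infinitesimal model, with segregational variance $\lambda^2$. Dekens and Lavigne conjectured that the invasion front is located at $4(\lambda/3)^{1/2}t^{5/4}$. We prove that the colonized range grows at exactly this rate, for every $\lambda>0$ and every bounded, compactly supported initial density. We also establish the conjectured exponential size of the population ahead of the front and the conjectured trait at the leading edge. The argument has parallels with the Hermite structure of the reproduction operator exploited by Hillairet and Mirrahimi. Our main estimate, proved by an entropy method along ancestral lineages, shows that a large local mean trait forces a small local density, with the optimal constant.
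\end{abstract}

\noindent{\em 2020 M.S.C.:} 35B40, 35K57, 35Q92, 35R09, 92D15.

\section{Introduction}

\subsection{Model and question}

This article is concerned with the rate at which solutions of the following equation invade the real line:
\begin{equation}\label{eq:main}
\begin{cases}
\p_t f=\theta\,\p_x^2 f+B[f]-\rho f,\qquad t>0,\ x\in\R,\ \theta>1,\\
f(0,x,\theta)=f_0(x,\theta),\qquad \rho(t,x)=\int_1^\infty f(t,x,\theta)\,d\theta .
\end{cases}
\end{equation}
Here $f$ is extended by $0$ to $\theta\le1$, and $B[f]=\cT[f,f]/\rho$ (with $B[0]=0$), where
\[
\cT[u,w](\theta)=\iint\Gamma\Big(\theta-\frac{\theta_1+\theta_2}{2}\Big)u(\theta_1)w(\theta_2)\,d\theta_1d\theta_2,
\qquad \Gamma(\xi)=\frac{e^{-\xi^2/(2\lambda^2)}}{\sqrt{2\pi}\,\lambda}.
\]
The function $f$ is the density of individuals with position $x$ and diffusivity $\theta$. Individuals mate at random with those at the same position and compete with them. The trait of an offspring is the average of the parental traits plus a Gaussian deviation of variance $\lambda^2$. This rule is Fisher's infinitesimal model \cite{F,BEV}. Offspring with a trait below $1$ are not viable.

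Formal arguments and simulations led Calvez et al.\ \cite{CCD} to predict that the population spreads like $t^{5/4}$. Dekens and Lavigne \cite[Conjecture 1]{DL} then proposed a detailed description of the solution, in which the front is located at
\[
y_c\,t^{5/4},\qquad y_c=4\sqrt{\lambda/3}.
\]
We prove this law, including the value of $y_c$. No parameter is assumed to be small.

\subsection{Biological motivation}

During a range expansion, the best dispersers gather at the edge of the range and mate with each other. This spatial sorting \cite{SBP} makes dispersal increase at the front, as observed for cane toads in Australia \cite{PBWS}. The rigorous theory of the resulting acceleration deals with clonal reproduction, and gives the rate $t^{3/2}$. Toads reproduce sexually, and this changes the picture: an exceptional disperser usually has an ordinary mate, so that its offspring lose half of its advantage. The exponent $5/4$ quantifies how much this slows down the invasion.

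\subsection{Expected shape of solutions}

The discussion in this subsection is heuristic and is not used in the proofs. Let $G$ be the centered Gaussian density with variance $2\lambda^2$, so that $\cT[G,G]=G$. Ahead of the front one expects $f\approx e^{t-v(t,x)}G(\theta-z(t,x))$. The equations for the mass and the mean trait then read, to leading order,
\[
\p_tv+z(\p_xv)^2=0,\qquad \p_tz+2z\,\p_xv\,\p_xz=2\lambda^2(\p_xv)^2 .
\]
The quantity $v-z^2/(4\lambda^2)$ is transported by the velocity $2z\,\p_xv$. Setting it to zero gives the self-similar solution of \cite{DL}:
\begin{equation}\label{def:v}
v(t,x)=\Big(\frac{3x^2}{16\lambda t}\Big)^{2/3}=t\Big(\frac{|x|}{y_ct^{5/4}}\Big)^{4/3},
\qquad z(t,x)=\Big(\frac{3\lambda^2x^2}{2t}\Big)^{1/3}.
\end{equation}
The transported quantity has a simple meaning in the Hilbert space used by Hillairet and Mirrahimi \cite{HM}, since
\begin{equation}\label{eq:norm}
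\|\rho\,G(\cdot-z)\|_{L^2(G^{-1}d\theta)}=\rho\,e^{z^2/(4\lambda^2)} .
\end{equation}
Thus the norm of the local equilibrium should grow no faster than $e^t$. The difficulty is that $f$ is not known to be close to a local equilibrium. Migration could sustain a local variance larger than $2\lambda^2$, and rare fast dispersers could outrun the rest. No comparison principle is available to exclude these scenarios.

\subsection{Assumptions and notations}

Our only assumption is that, for some $R_0\ge2$,
\begin{equation}\label{H}\tag{H}
f_0\in L^\infty,\qquad f_0\ge0,\qquad N_0:=\iint f_0>0,\qquad \operatorname{supp}f_0\subset[-R_0,R_0]\times[1,R_0].
\end{equation}
Then \eqref{eq:main} has a unique global nonnegative mild solution, and $\rho$ is continuous and positive for $t>0$ (see Appendix \ref{app}). We set
\[
q=\frac f\rho,\qquad \Theta(t,x)^2=\int_1^\infty\theta^2q(t,x,\theta)\,d\theta .
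\]
For $m\in(0,1)$, the edge of the range colonized at density $m$ by time $t$ is
\[
X_m(t)=\sup\{x:\ \rho(s,x)\ge m\ \text{ for some } s\in(0,t]\}.
\]
From now on $v$ is the explicit function in \eqref{def:v}. We write $\Gamma_\tau$ for the centered Gaussian density with variance $\tau$. A double integral without variables is taken in $x$ and in $\theta\in(1,\infty)$. The constants $c,C>0$ may depend on $\lambda$ and $f_0$, and may change from line to line.

\subsection{Main results}

Our first result is a rigorous form of the expected bound on \eqref{eq:norm}.

\begin{theorem}\label{thm:key}
Assume \eqref{H}. For every $\delta\in(0,1)$ there is a constant $C_\delta$ such that
\[
\int_\R\rho(t,x)\exp\Big(\frac{\Theta(t,x)^2}{4(1+\delta)\lambda^2}\Big)dx\le C_\delta\,e^{(1+\delta)t}\qquad\text{for all }t>0 .
\]
\end{theorem}

The proof follows the ancestors of a sample of individuals backward in time. We construct a functional of their distribution which decreases under diffusion and competition. Its production by births is controlled by two second-order quantities in the trait variable, and reproduction contracts both of them.

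We then locate the front. The same statements hold on the negative half-line, by symmetry.

\begin{theorem}\label{thm:front}
Assume \eqref{H}.\\
(i) For every $y>y_c$ there are $c,C>0$ such that $\rho(t,x)\le C\exp(-c|x|^{4/5})$ whenever $|x|\ge yt^{5/4}$.\\
(ii) For every $y\ge0$,
\[
\lim_{t\to\infty}\frac1t\log\int_{yt^{5/4}}^\infty\rho(t,x)\,dx=\min\Big\{0,\ 1-\Big(\frac y{y_c}\Big)^{4/3}\Big\}.
\]
(iii) For every $m\in(0,1)$,
\[
\lim_{t\to\infty}\frac{X_m(t)}{t^{5/4}}=4\sqrt{\frac\lambda3}.
\]
\end{theorem}

The upper bounds follow from Theorem \ref{thm:key}. For the lower bounds we test the equation against a travelling multiple of the first Hermite mode, corrected by the second mode.

Our last result describes the individuals ahead of the front. To sample them near $yt^{5/4}$, we compensate the decay of $\rho$ by the weight $e^{px}$ with $p=\p_xv(t,yt^{5/4})$.

\begin{theorem}\label{thm:trait}
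Assume \eqref{H}. Let $y>y_c$ and $p=(y/(12\lambda^2))^{1/3}t^{-1/4}$. Under the probability measure proportional to $e^{px}f(t,x,\theta)\,dx\,d\theta$,
\[
\Big(\frac x{t^{5/4}},\frac\theta{t^{1/2}}\Big)\longrightarrow\Big(y,\Big(\frac{3\lambda^2y^2}2\Big)^{1/3}\Big)\qquad\text{in probability as }t\to\infty .
\]
\end{theorem}

As $y\downarrow y_c$ the second limit tends to $2\lambda$, in agreement with the trait $2\lambda\sqrt t$ predicted at the front. The conjecture of \cite{DL} also describes the local Gaussian profile and the state left behind the front. We do not prove those two parts. In particular, we do not show that $\rho$ remains above $m$ once the front has passed.

\subsection{State of the art}

The works closest to ours are \cite{CCD,DL}, whose conclusions on the rate $t^{5/4}$ are formal and numerical. To our knowledge, neither an upper nor a lower bound of this order had been proved for \eqref{eq:main}.

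For clonal reproduction, the rate $t^{3/2}$ was predicted in \cite{BCM} and proved in \cite{BMR,BHR}. With a competition term as in \eqref{eq:main}, the prefactor was identified in \cite{CHMT}, in a weak sense involving subsequences of times. These proofs use the linear equation obtained by removing competition. Here the reproduction term stays nonlinear at low density. As in \cite{BHR,CHMT}, we pass from growth estimates to level sets by contradiction.

The spatial infinitesimal model was analyzed by Raoul \cite{R}, on a torus, with a constant diffusivity and a large reproduction rate. Without space, the regime of small variance was studied in \cite{CGP} and, through Hermite expansions, in \cite{HM}. We take from \cite{HM} the space $L^2(G^{-1})$ used in the heuristic identity \eqref{eq:norm}. Our use of the mean and the variance resembles their separation of the first Hermite mode, which reproduction conserves, from the higher ones, which it damps. Since the mean trait drifts to infinity in our problem, we use exact inequalities instead of a perturbation argument.

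Several other ingredients have known sources. Backward arguments for the infinitesimal model appear in \cite{CLP,CPS}. The latter propagates a lower bound on $-\p_\theta^2\log f$, whereas we need an averaged upper bound. Weighting entropies by a solution of the adjoint equation is the method of \cite{MMP}. Our entropy computations are those of entropic interpolation \cite{L}, whose relation to entropy power inequalities is studied in \cite{T}. Finally, the monotonicity of the mean trait used in Sections \ref{sec:lower} and \ref{sec:trait} is a version of Fisher's fundamental theorem of natural selection.

\subsection{Plan of the article}

Section \ref{sec:prelim} collects the properties of the reproduction operator and the basic bounds. Theorem \ref{thm:key} is proved in Section \ref{sec:key}. The upper and lower bounds of Theorem \ref{thm:front} occupy Sections \ref{sec:upper} and \ref{sec:lower}, and Theorem \ref{thm:trait} is proved in Section \ref{sec:trait}. The appendix deals with the Cauchy problem.

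\section{The structure of the reproduction operator}\label{sec:prelim}

\subsection{The first Hermite modes}

The analysis of \cite{HM} rests on the identity $\cT[\p^kG,\p^lG]=2^{-k-l}\p^{k+l}G$. It says that each parent transmits the $k$-th Hermite mode with the factor $2^{-k}$. For $k=1,2$ this has an exact nonlinear counterpart. If $q$ is a probability density with finite variance and $Z\in\R$, then
\begin{equation}\label{eq:modes}
\int_\R(\cT[q,q]-q)(\theta-Z)=0,\qquad \int_\R(\cT[q,q]-q)(\theta-Z)^2=\lambda^2-\tfrac12\operatorname{Var}(q).
\end{equation}
Moreover, for every convex $w\ge0$, the convexity of $\Gamma*w$ gives
\begin{equation}\label{eq:convex}
\int_\R w\,\cT[q,q]\le\int_\R(\Gamma*w)\,q .
\end{equation}

\subsection{Curvature and entropy}

For a smooth function $u\ge0$ of the trait we set $\kappa[u]=-(\log u)''$ on $\{u>0\}$, and $u\,\kappa[u]=0$ elsewhere. We write
\[
\kappa_*=\kappa[G]=\frac1{2\lambda^2}.
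\]
Since $u\,\kappa[u]=u'^2/u-u''$, the Cauchy--Schwarz inequality shows that for a mixture of smooth nonnegative functions
\begin{equation}\label{eq:mix}
u=\int u_\alpha\,d\alpha\quad\Longrightarrow\quad u\,\kappa[u]\le\int u_\alpha\,\kappa[u_\alpha]\,d\alpha .
\end{equation}
(At a zero of $u_\alpha$ we have $u_\alpha'=0$ and $u_\alpha''\ge0$.) Taylor's formula also gives, for $u\ge0$,
\begin{equation}\label{eq:glaeser}
u'(\theta)^2\le3u(\theta)\Big(u(\theta)+\sup_{[\theta-1,\theta+1]}|u''|\Big).
\end{equation}

We denote by $h(u)=-\int u\log u$ the entropy of a probability density, and use the same letter for random vectors. We recall Stam's inequality \cite{S}: every smooth positive probability density $u$ on $\R$ with finite variance satisfies
\begin{equation}\label{eq:stam}
e^{2h(u)}\int_\R\frac{u'^2}{u}\ge2\pi e .
\end{equation}
We also use the following form of Jensen's inequality. If $g\ge0$, $\phi>0$ and $\iint g\phi=1$, then
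\begin{equation}\label{eq:gibbs}
\iint g\phi\,W\le\iint g\phi\log\phi+\log\iint g\,e^W .
\end{equation}

\subsection{Basic bounds and periodic approximation}

We remove the free growth by setting $g=e^{-t}f$ and $b=\cT[g,q]$. Then
\begin{equation}\label{eq:g}
\p_tg=\theta\,\p_x^2g-(1+\rho)g+b .
\end{equation}
The next two lemmas are proved in Appendix \ref{app}.

\begin{lemma}\label{lem:basic}
We have $g\le C$ and $\rho\le Ce^t$. For $p\in\R$, $k\ge0$ and $K=k+p^2t$,
\begin{equation}\label{eq:mom}
\iint g(t)\cosh(px)e^{k\theta}\le\exp\big(t(e^{\lambda^2K^2/2}-1)\big)\iint f_0\cosh(px)e^{K\theta}.
\end{equation}
\end{lemma}

In particular $\iint g(t)\le N_0$ and $\iint e^\theta g(t)\le Ce^{Ct}$, and \eqref{eq:g} can be tested against functions of exponential growth in $(x,\theta)$.

Let $\TT_L=\R/2L\mathbb Z$, identified with $[-L,L)$.

\begin{lemma}\label{lem:torus}
For $L\ge R_0+2$ there are solutions $f^L$ of \eqref{eq:main} on $\TT_L$ with the following properties.\\
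(i) $f^L(t)\mathbf 1_{|x|<L}\to f(t)$ in $L^1$ as $L\to\infty$, for every $t$.\\
(ii) $f^L(0)=0$ for $\theta\ge R_0+1$, $\iint f^L(0)\cosh x\le C$, and Lemma \ref{lem:basic} holds for $f^L$ with its own initial datum. The constants do not depend on $L$.\\
(iii) For $0\le t\le T$ and $\theta\ge1$, with constants depending on $L,T,n,j$,
\[
\rho^L\ge c,\qquad f^L\ge c\,t\,\Gamma(\theta),\qquad |\p_x^n\p_\theta^jf^L|\le Ce^{-\theta}.
\]
For $\theta\ge R_0+1$ the last bound holds with $Ct$ in place of $C$.
\end{lemma}

\section{The trait--density inequality: the proof of Theorem \ref{thm:key}}\label{sec:key}

In this section we work with $f^L$ and drop the index $L$. Lemma \ref{lem:torus}(iii) serves only to justify computations. The constants in the statements below are independent of $L$ and $T$.

\begin{proposition}\label{prop:key}
Let $\delta\in(0,1)$ and $T>0$. Let $\phi=\phi(x)>0$ be smooth, with $\iint g(T)\phi=1$, and set $H=\iint g(T)\phi\log\phi$. Then
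\[
\frac1{4\lambda^2}\iint\theta^2g(T)\phi\le(1+\delta)H+\delta T+C_\delta ,
\]
where $C_\delta$ does not depend on $\phi$.
\end{proposition}

This implies Theorem \ref{thm:key}. Indeed, take $W=\Theta(T,\cdot)^2/(4(1+\delta)\lambda^2)$ and $\phi=e^W/\iint g(T)e^W$. The left-hand side equals $(1+\delta)\big(H+\log\iint g(T)e^W\big)$, so that $\log\iint g(T)e^W\le\delta T+C_\delta$. Along a subsequence, $f^L(T,x,\cdot)\to f(T,x,\cdot)$ in $L^1$ for almost every $x$, and Fatou's lemma concludes.

\subsection{The distribution of ancestors}

Fix a smooth nondecreasing function $\chi_0$ which vanishes exactly on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. For a constant $M\ge R_0+1$, to be chosen in terms of $\delta$, set $\chi(\theta)=\chi_0(\theta/M)$. By \eqref{eq:glaeser} applied to $\chi_0$ and to $1-\chi_0$,
\begin{equation}\label{eq:chi}
\chi\,|\kappa[\chi]|\le CM^{-2},\qquad 0\le\theta\chi'\le C\sqrt{1-\chi}.
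\end{equation}
For parents $\theta_1,\theta_2$ and an offspring $\theta$ we write
\[
\bar\theta=\frac{\theta_1+\theta_2}2,\qquad\Delta=\frac{\theta_1-\theta_2}2,\qquad\xi=\theta-\bar\theta,\qquad\chi_i=\chi(\theta_i).
\]
Let $\varphi(t,x,\theta)$ solve the linear backward problem
\begin{equation}\label{eq:adj}
\begin{cases}
-\p_t\varphi=\theta\,\p_x^2\varphi-(1+\rho)\varphi+b^*,\qquad\varphi(T)=\phi,\\[2pt]
b^*(t,x,\theta_1)=\iint q(t,x,\theta_2)\,\Gamma(\xi)\,(\chi\varphi)(t,x,\theta)\,d\theta_2\,d\theta .
\end{cases}
\end{equation}
Duhamel's formula and Gronwall's lemma show that $\varphi$ is bounded below by a positive constant and has bounded derivatives of all orders in $(x,\theta)$. Together with Lemma \ref{lem:torus}(iii) and \eqref{eq:glaeser}, this makes all the integrals below finite.

We set $\ell=\log g$, $\psi=\log\varphi$ and $\mu=g\varphi$. At each $(t,x)$ we define
\[
\Pi(\theta_1,\theta_2,\theta)=g(\theta_1)\,q(\theta_2)\,\Gamma(\xi)\,(\chi\varphi)(\theta).
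\]
This function is \emph{symmetric} in $(\theta_1,\theta_2)$, because $q$ is proportional to $g$. Its marginals in $\theta$ and in $\theta_1$ are
\[
\Pi_0=\chi\varphi b,\qquad \Pi_1=gb^* .
\]
We also set $\iota=(1-\chi)\varphi b$. One may think of $\mu(t)$ as the distribution of the ancestors at time $t$ of a sample taken at time $T$, and of $\Pi$ as the rate of births along their lineages. A lineage is no longer followed beyond a birth with a low trait, and $\iota$ counts these events.

Below, $\int\Pi$ denotes integration in the three traits, and $\int_Q$ denotes integration over $Q=(0,T)\times\TT_L\times(1,\infty)$. By \eqref{eq:g} and \eqref{eq:adj}, for each $\theta$,
\begin{equation}\label{eq:balance}
\frac d{dt}\int\mu\,dx=\int(\varphi b-\Pi_1)\,dx=\int(\Pi_0+\iota-\Pi_1)\,dx .
\end{equation}
Integrating in $\theta$, we see that $\iint\mu(t)\le1$ and that $\omega=\mu(0)\delta_{t=0}+\iota$ is a probability measure on $\overline Q$. Integrating \eqref{eq:balance} against $1-\chi$, and applying Jensen's inequality to $\omega$, we obtain
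\begin{equation}\label{eq:once}
\int_Q(1-\chi)\Pi_1\le1,\qquad-\int\psi\,d\omega\le\log\int\frac{d\omega}\varphi\le C+\log(1+T).
\end{equation}

Set $\Sigma=H_++T+1$ and, with subscripts denoting derivatives,
\[
\mathcal I=\int_Q\theta\mu(\ell_x+\psi_x)^2,\qquad
K_0=\int_Q\Pi_0\,\kappa[\chi\varphi]_+,\qquad
K_1=\int_Q\chi\Pi_1\,(\kappa[\chi g]-\kappa_*)_+ .
\]
The proof of Proposition \ref{prop:key} uses three lemmas. The first is a rough bound.

\begin{lemma}\label{lem:action}
We have $\displaystyle\int_Q\theta\mu\psi_x^2+\int_0^T\!\!\int_{\TT_L}\int\Pi\,(1+\xi^2)\le C\Sigma$.
\end{lemma}

The second concerns births at a fixed time and place.

\begin{lemma}\label{lem:local}
For $t\in(0,T)$ and $x\in\TT_L$, the quantity
\[
D=\frac12\int(\Pi_0-\Pi_1)(\ell-\psi)\,d\theta+\int\Pi\Big(2-\frac{3\xi^2+\Delta^2}{4\lambda^2}\Big)-\int\mu\,d\theta
\]
satisfies
\[
D\le C\int\Big(\Pi_0\,\kappa[\chi\varphi]_++\chi\Pi_1(\kappa[\chi g]-\kappa_*)_++(1-\chi)\Pi_1\Big)d\theta .
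\]
\end{lemma}

The third expresses the damping of the second Hermite mode.

\begin{lemma}\label{lem:curv}
We have $K_0+K_1\le C+CM^{-2}(\Sigma+\mathcal I)$.
\end{lemma}

In these lemmas $C$ depends neither on $M$ nor on $\phi$. We first deduce the proposition from them.

\subsection{Proof of Proposition \ref{prop:key}}

Let $\cD u=\frac{\theta^2}{4\lambda^2}u-\p_\theta(\theta u)$ and consider
\[
\mathcal F(t)=\frac12\iint\mu(\ell-\psi)+\iint g\,\cD(\chi\varphi).
\]
From \eqref{eq:g} and \eqref{eq:adj}, integrating by parts in $x$, we get
\begin{align}
\frac d{dt}\iint\mu\psi&=\iint\Big[\theta\mu\psi_x^2+(1+\rho)\mu+(\Pi_0-\Pi_1)\psi-\Pi_1+\iota\psi\Big],\label{eq:psi}\\
\frac d{dt}\iint\mu\ell&=\iint\Big[-\theta\mu\ell_x^2-(1+\rho)\mu+(\Pi_0-\Pi_1)\ell+\Pi_0+\iota(1+\ell)\Big].\label{eq:ell}
\end{align}
Since $\cD(\theta u)=\theta\cD u-\theta u$ and $\rho$ does not depend on $\theta$, we also have
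\begin{equation}\label{eq:Dt}
\frac d{dt}\iint g\,\cD(\chi\varphi)=\iint\Big[-\chi\theta\mu\,\ell_x\psi_x+b\,\cD(\chi\varphi)-g\,\cD b^*\Big]+\mathcal R,
\end{equation}
with $\mathcal R=\iint g\,\cD((1-\chi)b^*)$. Now $\p_\theta\Gamma(\xi)=-\lambda^{-2}\xi\,\Gamma(\xi)$ and $\p_{\theta_1}\Gamma(\xi)=\frac12\lambda^{-2}\xi\,\Gamma(\xi)$. Hence, after an integration by parts in the first integral,
\[
\int b\,\cD(\chi\varphi)\,d\theta=\int\Pi\,\frac{\theta^2-4\theta\xi}{4\lambda^2},\qquad
\int g\,\cD b^*\,d\theta=\int\Pi\Big(\frac{\theta_1^2-2\theta_1\xi}{4\lambda^2}-1\Big).
\]
By the symmetry of $\Pi$ we may replace $\theta_1^2-2\theta_1\xi$ by $\bar\theta^2+\Delta^2-2\bar\theta\xi$. On the other hand $\theta^2-4\theta\xi=\bar\theta^2-2\bar\theta\xi-3\xi^2$. All the terms containing the large quantity $\bar\theta$ therefore cancel:
\[
\int\big(b\,\cD(\chi\varphi)-g\,\cD b^*\big)d\theta=\int\Pi\Big(1-\frac{3\xi^2+\Delta^2}{4\lambda^2}\Big).
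\]
Since $0\le\chi\le1$, we have $\frac12(\ell_x^2+\psi_x^2)+\chi\ell_x\psi_x\ge\frac14(\ell_x+\psi_x)^2$. We combine \eqref{eq:psi}--\eqref{eq:Dt}, drop the term $-\rho\mu$ and integrate in time. As $g(0)$ vanishes for $\theta\ge M$, we find
\begin{equation}\label{eq:F}
\mathcal F(T)+\frac{\mathcal I}4\le\frac12+\frac12\int(\ell-\psi)\,d\omega+\int_0^T\!\!\int D\,dx\,dt+\int_0^T\mathcal R\,dt .
\end{equation}

By \eqref{eq:once} and $g\le C$, the first two terms on the right are at most $C+\log(1+T)$. By Lemmas \ref{lem:local} and \ref{lem:curv} and \eqref{eq:once}, the third is at most $C+CM^{-2}(\Sigma+\mathcal I)$. We fix $M$ so large that $CM^{-2}\le\delta/4$. For the last term we have
\[
\mathcal R=\int_{\TT_L}\int\Pi\Big[(1-\chi_1)\Big(\frac{\theta_1^2-2\theta_1\xi}{4\lambda^2}-1\Big)+\theta_1\chi'(\theta_1)\Big]
\le C_M\int_{\TT_L}\int\Pi\sqrt{1-\chi_1}\,(1+|\xi|),
\]
because of \eqref{eq:chi} and because $\theta_1\le2M$ where $\chi_1<1$. The Cauchy--Schwarz inequality, \eqref{eq:once} and Lemma \ref{lem:action} give $\int_0^T\mathcal R\le C_M\sqrt\Sigma$. Thus \eqref{eq:F} yields
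\begin{equation}\label{eq:FT}
\mathcal F(T)\le\tfrac\delta2\Sigma+C_\delta .
\end{equation}

It remains to bound $\mathcal F(T)$ from below. Since $\varphi(T)$ does not depend on $\theta$, we have at time $T$
\[
\mathcal F=\frac12\iint\mu\log\mu-H+\iint\mu\Big(\frac{\chi\theta^2}{4\lambda^2}-(\theta\chi)'\Big)
\ge\frac12\iint\mu\log\mu-H+\iint\frac{\theta^2\mu}{4\lambda^2}-C_M .
\]
Let $s=\iint(|x|+\theta)\mu(T)$. By \eqref{eq:mom} with $p=k=1/(1+T)$, we have $\iint g(T)e^{(|x|+\theta)/(1+T)}\le C$. Then \eqref{eq:gibbs} gives $s\le(1+T)(H+C)\le C\Sigma^2$. Comparing $\mu(T)$ with the function $(2s^2)^{-1}e^{-(|x|+\theta)/s}$, whose mass is at most $1$, we get
\[
\iint\mu\log\mu\ge-1-\log(2s^2)\ge-C-4\log\Sigma .
\]
With \eqref{eq:FT}, this gives $\frac1{4\lambda^2}\iint\theta^2\mu(T)\le H+\delta\Sigma+C_\delta$. Finally $H_+\le H+C$, by \eqref{eq:gibbs} with $W=0$. The proposition follows.\qed

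\subsection{Proof of Lemma \ref{lem:action}}

Let $\widetilde\Pi=\mu(\theta_1)q(\theta_2)\Gamma(\xi)$, so that $\Pi/\widetilde\Pi\le\varphi(\theta)/\varphi(\theta_1)$ on the support of $\Pi$. We use $r\log r\ge ar-e^{a-1}$ with $r=\Pi/\widetilde\Pi$ and $a=2+\xi^2/(4\lambda^2)$. Since $\int\Gamma e^{\xi^2/(4\lambda^2)}=\sqrt2$,
\[
\int(\Pi_0-\Pi_1)\psi\,d\theta\ge\int\Pi\log\frac\Pi{\widetilde\Pi}\ge\int\Pi\Big(2+\frac{\xi^2}{4\lambda^2}\Big)-\sqrt2\,e\int\mu\,d\theta .
\]
Inserting this in \eqref{eq:psi} and integrating in time gives
\[
\int_Q\theta\mu\psi_x^2+\int_0^T\!\!\int_{\TT_L}\int\Pi\Big(1+\frac{\xi^2}{4\lambda^2}\Big)\le H+3T-\int\psi\,d\omega ,
\]
and we conclude with \eqref{eq:once}.\qed

\subsection{Proof of Lemma \ref{lem:local}}

Let $n=\int\Pi>0$. We regard $(\theta_1,\theta_2,\theta)$ as a random vector with density $\Pi/n$. We write $u=\chi\varphi$ and
\[
k_0=\E\,\kappa[u]_+(\theta),\qquad\varsigma=\lambda^{-2}\,\E\Delta^2 .
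\]
All the random vectors below have bounded densities and finite variances, hence finite entropies.

\medskip\noindent{\em Step 1. Reduction to entropies.} We have
\[
\frac1n\int(\Pi_0-\Pi_1)(\ell-\psi)\,d\theta=\E\log\frac{\mu(\theta)\mu(\theta_1)}{g(\theta_1)^2\varphi(\theta)^2}.
\]
Since $\log r\le r-1$, both $\E\log(\mu/\Pi_0)(\theta)$ and $\E\log(\mu/\Pi_1)(\theta_1)$ are at most $n^{-1}\int\mu\,d\theta-1$. Using also $u\le\varphi$, we obtain
\begin{equation}\label{eq:D1}
\frac Dn\le\frac Y2+1-\frac{3\,\E\xi^2}{4\lambda^2}-\frac\varsigma4,\qquad
Y=\E\log\frac{\Pi_0(\theta)\Pi_1(\theta_1)}{g(\theta_1)^2u(\theta)^2}.
\end{equation}
As $g(\theta_1)u(\theta)=\Pi/(q(\theta_2)\Gamma(\xi))$,
\[
Y=-h(\theta)-h(\theta_1)+2\big[h(\theta_1,\theta_2,\theta)+\E\log q(\theta_2)+\E\log\Gamma(\xi)\big].
\]
Relative entropies are nonnegative, so $\E\log q(\theta_2)\le-h(\theta_2)$ and $\E\log\Gamma(\xi)\le-h(\xi)$. By subadditivity and symmetry, $h(\theta_1,\theta_2,\theta)\le h(\theta_1,\theta_2)+h(\xi)$ and $h(\theta_1)=h(\theta_2)\ge\frac12h(\theta_1,\theta_2)$. Hence $Y\le-h(\theta)+\frac12h(\theta_1,\theta_2)$. Moreover,
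\[
h(\theta_1,\theta_2)\le h(\bar\theta)+h(\Delta)+\log2,\qquad h(\Delta)\le-\E\log\Gamma(\Delta)=h(\Gamma)+\frac{\varsigma-1}2 .
\]
Therefore
\begin{equation}\label{eq:D2}
Y\le-h(\theta)+\tfrac12\big(h(\bar\theta)+h(\Gamma)+\log2\big)+\tfrac14(\varsigma-1).
\end{equation}

\medskip\noindent{\em Step 2. An entropy power inequality.} We claim that
\begin{equation}\label{eq:epi}
h(\theta)\ge\tfrac12\big(h(\bar\theta)+h(\Gamma)+\log2\big)-\lambda^2k_0 .
\end{equation}
The pair $(\bar\theta,\theta)$ has a density of the form $a(\bar\theta)\Gamma(\theta-\bar\theta)u(\theta)$, where $a\ge0$ is continuous and decays exponentially. For $0\le\tau\le\lambda^2$ set
\[
a_\tau=\Gamma_\tau*a,\qquad u_\tau=\Gamma_{\lambda^2-\tau}*u,\qquad r_\tau=a_\tau u_\tau .
\]
The probability densities $r_\tau$ join the law of $\bar\theta$ to the law of $\theta$. They decay exponentially, uniformly in $\tau$, so $h(r_\tau)$ is continuous on $[0,\lambda^2]$. For $0<\tau<\lambda^2$, the functions $\log a_\tau$, $\log u_\tau$ and their derivatives grow polynomially, and $\p_\tau r_\tau=\frac12r_\tau''-(r_\tau(\log u_\tau)')'$. It follows that
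\[
\frac d{d\tau}h(r_\tau)=\frac12\int\frac{r_\tau'^2}{r_\tau}-\int r_\tau\,\kappa[u_\tau].
\]
By \eqref{eq:mix}, the last integral is at most $\int a_\tau\,\Gamma_{\lambda^2-\tau}*(u\,\kappa[u]_+)=k_0$. By \eqref{eq:stam}, the function $\mathcal N(\tau)=e^{2h(r_\tau)}/(2\pi e)$ thus satisfies $\mathcal N'\ge1-2k_0\mathcal N$. Consequently
\[
e^{2k_0\lambda^2}\mathcal N(\lambda^2)\ge\mathcal N(0)+\lambda^2\ge2\lambda\sqrt{\mathcal N(0)},
\]
which is \eqref{eq:epi}.

Next, two integrations by parts in $\theta$ give $\E[\lambda^{-4}\xi^2-\lambda^{-2}]=\E[(u''/u)(\theta)]\ge-k_0$. Inserting this, \eqref{eq:D2} and \eqref{eq:epi} in \eqref{eq:D1}, we find
\begin{equation}\label{eq:D3}
\frac Dn\le\frac54\lambda^2k_0+\frac18(1-\varsigma).
\end{equation}

\medskip\noindent{\em Step 3. A lower bound on $\varsigma$.} For fixed $(\bar\theta,\theta)$, the function $\chi_1\chi_2\Pi$ is proportional to $w(\Delta)=(\chi g)(\bar\theta+\Delta)\,(\chi g)(\bar\theta-\Delta)$, which is smooth and compactly supported. Let $\kappa_i=\kappa[\chi g](\theta_i)$. Since $\int w''=0$, we have, as in the Cram\'er--Rao inequality,
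\[
0\le\int w\Big(\frac\Delta\lambda+\lambda\frac{w'}w\Big)^2d\Delta=\int w\Big(\frac{\Delta^2}{\lambda^2}-1+\lambda^2(\kappa_1-\kappa_*)+\lambda^2(\kappa_2-\kappa_*)\Big)d\Delta .
\]
Using symmetry and $1-\chi_1\chi_2\le(1-\chi_1)+(1-\chi_2)$, we deduce
\[
1-\varsigma\le2\lambda^2\,\E\big[\chi_1(\kappa_1-\kappa_*)_+\big]+2\,\E[1-\chi_1].
\]
With \eqref{eq:D3}, this proves the lemma.\qed

\subsection{Proof of Lemma \ref{lem:curv}}

\noindent{\em Step 1. Diffusion creates little curvature.} Let $j(r)=M^{-2}\log(1+e^{M^2r})$. Then
\[
r_+\le j(r)\le r_++M^{-2},\qquad0<j'<1,\qquad0<j''\le M^2j'.
\]
Suppose that, for $\theta>M$, the positive smooth functions $u,w,F,F^*$ satisfy
\[
u_t=\theta u_{xx}-(1+\rho)u+F,\qquad-w_t=\theta w_{xx}-(1+\rho)w+F^* .
\]
We claim that for every constant $a$ and every $\theta>M$,
\begin{equation}\label{eq:transport}
\frac d{dt}\int uw\,j(\kappa[u]-a)\,dx\le\int\Big[wF\,j(\kappa[F]-a)-uF^*j(\kappa[u]-a)+\frac{uw}\theta\Big(\p_x\log\frac wu\Big)^2\Big]dx .
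\end{equation}
Set $l=\log u$, $k=\kappa[u]-a$ and $\mathcal P=\p_t-\theta\p_x^2-2\theta l_x\p_x$. The left-hand side equals
\[
\int\Big[uw\big(j'(k)\,\mathcal Pk-\theta j''(k)k_x^2\big)+(wF-uF^*)j(k)\Big]dx .
\]
Differentiating $l_t=\theta(l_{xx}+l_x^2)-1-\rho+F/u$ twice in $\theta$ gives
\[
\mathcal Pk=-2(l_{xx\theta}+2l_xl_{x\theta})-2\theta l_{x\theta}^2-(F/u)_{\theta\theta}.
\]
We have $-(F/u)_{\theta\theta}\le(F/u)(\kappa[F]-\kappa[u])$. By convexity of $j$, the terms containing $F$ are therefore at most $wF\,j(\kappa[F]-a)$. After integrating $l_{xx\theta}$ by parts, the terms containing neither $F$ nor $F^*$ become
\[
\int uw\Big[j''\big(2k_xl_{x\theta}-\theta k_x^2\big)+j'\Big(2l_{x\theta}\,\p_x\log\frac wu-2\theta l_{x\theta}^2\Big)\Big]dx .
\]
The first term in the bracket is at most $j''l_{x\theta}^2/\theta\le\theta j'l_{x\theta}^2$. Young's inequality then gives \eqref{eq:transport}.

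We apply \eqref{eq:transport} with $(u,w,F,F^*,a)=(\chi g,\varphi,\chi b,b^*,\kappa_*)$, and integrate in $t$ and $\theta$. The boundary term at $t=0$ vanishes, by Lemma \ref{lem:torus}(iii) and \eqref{eq:glaeser}, and the one at $t=T$ has a favorable sign. We also apply it, with time reversed, to $(\chi\varphi,g,\chi b^*,b,0)$. In that case the boundary term to be estimated is $\iint\chi\mu(T)j(\kappa[\chi])\le CM^{-2}$.

In both cases the last term of \eqref{eq:transport} contributes at most
\[
M^{-2}\int_Q\theta\mu(\ell_x-\psi_x)^2\le CM^{-2}(\mathcal I+\Sigma),
\]
by Lemma \ref{lem:action}. The same lemma gives $\int_Q(\varphi b+\Pi_1)\le C\Sigma$. Since $\kappa$ is additive over products, \eqref{eq:chi} and the bounds on $j$ lead to
\begin{equation}\label{eq:K}
\begin{aligned}
K_1&\le\int_Q\Pi_0\,(\kappa[b]-\kappa_*)_++CM^{-2}(\Sigma+\mathcal I),\\
K_0&\le\int_Q\Pi_1\,\kappa[b^*]_++CM^{-2}(\Sigma+\mathcal I).
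\end{aligned}
\end{equation}

\medskip\noindent{\em Step 2. Reproduction contracts curvature.} We can write
\[
b^*(\theta_1)=\iint q(\theta_2)\Gamma(\xi)\,(\chi\varphi)\Big(\frac{\theta_1+\theta_2}2+\xi\Big)d\theta_2\,d\xi .
\]
As a function of $\theta_1$, the integrand has curvature $\frac14\kappa[\chi\varphi]$. Thus \eqref{eq:mix} gives $\int_Q\Pi_1\kappa[b^*]_+\le K_0/4$.

Next we split $b$ into $\cT[\chi g,\chi q]$ and a remainder. The remainder is a mixture of translates of $\Gamma$, with weight $(1-\chi_1\chi_2)g(\theta_1)q(\theta_2)$, and $\kappa[\Gamma]=2\kappa_*$. The first part is
\[
\iint(\chi g)\Big(\frac\theta2+s_1\Big)\,(\chi q)\Big(\frac\theta2+s_2\Big)\,\Gamma\Big(\frac{\theta-s_1-s_2}2\Big)ds_1\,ds_2 .
\]
With $\theta_i=\theta/2+s_i$ and $\kappa_i=\kappa[\chi g](\theta_i)$, the curvature in $\theta$ of this integrand is
\[
\tfrac14(\kappa_1+\kappa_2+2\kappa_*)=\kappa_*+\tfrac14(\kappa_1-\kappa_*)+\tfrac14(\kappa_2-\kappa_*).
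\]
By \eqref{eq:mix}, the symmetry of $\Pi$ and \eqref{eq:once}, we get $\int_Q\Pi_0(\kappa[b]-\kappa_*)_+\le K_1/2+2\kappa_*$. Since $K_0$ and $K_1$ are finite, the lemma follows from \eqref{eq:K}.\qed

\section{The upper bound: the proof of Theorem \ref{thm:front}--(i)}\label{sec:upper}

We return to the solution on the whole line. Let
\[
\Lambda(t,p)=\log\iint g(t)e^{px},
\]
and let $\langle\cdot\rangle_{t,p}$ be the average with respect to the probability density $g(t)e^{px-\Lambda}$. Equation \eqref{eq:g} gives the first inequality below. Theorem \ref{thm:key} and \eqref{eq:gibbs} give the second:
\begin{equation}\label{eq:Lambda}
\p_t\Lambda\le p^2\langle\theta\rangle_{t,p},\qquad
\langle\theta^2\rangle_{t,p}\le4(1+\delta)\lambda^2\big(p\,\p_p\Lambda-\Lambda+\delta t+C_\delta\big).
\end{equation}

\begin{proposition}\label{prop:upper}
For $\delta\in(0,1)$, $t>0$, $p>0$ and $x\ge0$,
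\begin{align}
\Lambda(t,p)&\le3(1+\delta)\lambda^2p^4t^2+R_0p+\delta t+C_\delta,\label{eq:upL}\\
\int_{x+R_0}^\infty\rho(t,x')\,dx'&\le C_\delta\exp\big((1+\delta)t-(1-\delta)v(t,x)\big).\label{eq:tail}
\end{align}
\end{proposition}

\begin{proof}
Let $K=\delta t+C_\delta$ and $u(s)=p^{-1}\big(\frac{s+\e}{t+\e}\big)^{1/3}$, with $\e>0$. For $0<s<t$, we apply \eqref{eq:Lambda} at the point $(s,1/u(s))$:
\[
\frac d{ds}\Big[u\big(\Lambda(s,1/u)-K\big)\Big]\le\frac{\langle\theta\rangle}u-\frac{u'\langle\theta\rangle^2}{4(1+\delta)\lambda^2}
\le\frac{(1+\delta)\lambda^2}{u^2u'}=3(1+\delta)\lambda^2p^3(t+\e).
\]
Moreover $u(0)\Lambda(0,1/u(0))\le R_0+u(0)\log N_0$. Integrating and letting $\e\to0$ gives \eqref{eq:upL}. Then \eqref{eq:tail} follows from Markov's inequality, because
\[
\sup_{p>0}\big(px-3(1+\delta)\lambda^2p^4t^2\big)=(1+\delta)^{-1/3}v(t,x).\qedhere
\]
\end{proof}

To prove Theorem \ref{thm:front}(i) we may assume $x>0$. For $\theta\ge1$ and $0<\tau\le1$ the heat kernel satisfies
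\[
\Gamma_{2\theta\tau}(x)\le\tau^{-1/2}\min\{1,e^{\theta-|x|}\}.
\]
For $t\le1$, Duhamel's formula, \eqref{H}, \eqref{eq:convex} and \eqref{eq:mom} thus give $\rho(t,x)\le Ce^{-|x|}$. For $t\ge1$, Duhamel's formula on $[t-1,t]$ gives, for every $r\in\R$,
\begin{equation}\label{eq:point}
\rho(t,x)\le3\sup_{t-1\le s\le t}\int_{x-r}^\infty\rho(s,x')\,dx'+Ce^{Ct-r}.
\end{equation}
Suppose that $x\ge yt^{5/4}$. Fix $y'\in(y_c,y)$, set $t_x=(x/y)^{4/5}\ge t$ and take $r=(1-y'/y)x-R_0$. For $s\le t_x$ we have $v(s,x-r-R_0)\ge(y'/y_c)^{4/3}t_x$. By \eqref{eq:tail} with $\delta$ small, the first term in \eqref{eq:point} is at most $Ce^{-ct_x}$. So is the second, since $r+R_0$ is proportional to $t_x^{5/4}$. This proves Theorem \ref{thm:front}(i).\qed

\medskip
We record a consequence. By (i), the mass outside $\{|x|\le2y_ct^{5/4}\}$ is bounded. Hence $N(t)=\int\rho\,dx$ satisfies
\[
N'\le N-\int\rho^2dx\le N-c\,(1+t)^{-5/4}(N-C)_+^2 .
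\]
Together with \eqref{eq:point}, in which we let $r\to\infty$, this gives
\begin{equation}\label{eq:poly}
N(t)+\sup_x\rho(t,x)\le C(1+t)^{5/4}.
\end{equation}

\section{The lower bound: the proof of Theorem \ref{thm:front}--(ii) and (iii)}\label{sec:lower}

The main step is the following statement.

\begin{proposition}\label{prop:lower}
For $y>y_c$ and $0<\alpha<y/2$,
\[
\liminf_{T\to\infty}\frac1T\log\int_{(y-\alpha)T^{5/4}}^\infty\rho(T,x)\,dx\ge1-\Big(\frac{y+\alpha}{y_c}\Big)^{4/3}.
\]
\end{proposition}

\subsection{A travelling test function}

Given $y$ and $\alpha$, we choose first $\beta\in(0,1)$ close to $1$, then $\e>0$ small, and finally $T$ large. In this section, constants and the symbols $O$, $o$ may depend on $y,\alpha,\beta,\e$. Set
\[
V=\frac y2\,T^{1/4},\qquad\theta_0=\e\sqrt T,\qquad P_0=\frac V{\theta_0}=O(T^{-1/4}),\qquad a=2+\frac2{\lambda^2}.
\]
Let $\sigma$ be a smooth convex function with $\sigma(r)=0$ for $r\le4a$ and $\sigma(r)=r-5a$ for $r\ge6a$. Then $(r-5a)_+\le\sigma(r)\le r_+$. We define $Z$ and $U$ on $\R$ by
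\[
Z(u)=\theta_0\Big(1+4\beta^2\lambda^2\sigma\big(u/\theta_0^2\big)\Big)^{1/2},\qquad U'=\frac V{Z(U)},\qquad U(0)=0 .
\]
We have
\begin{equation}\label{eq:Z}
Z\ge\theta_0,\qquad0\le ZZ'\le2\beta^2\lambda^2,\qquad|ZZ''|\le C\theta_0^{-2}.
\end{equation}
The function $U$ is increasing and concave, and $U(\zeta)\le P_0\zeta$, with equality as long as $P_0\zeta\le4a\theta_0^2$. From $V\zeta=\int_0^{U(\zeta)}Z$ we get $U(\zeta)\le5a\theta_0^2+(3V\zeta_+/(4\beta\lambda))^{2/3}$. For $s,x>0$ this reads
\begin{equation}\label{eq:Uv}
U(x-Vs)\le5a\e^2T+\beta^{-2/3}\Big(1-\Big(\frac{2Vs}x-1\Big)^2\Big)_+^{2/3}v(s,x).
\end{equation}

From now on $U$ and $Z$ stand for $U(x-Vs)$ and $Z(U(x-Vs))$. We set $P=V/Z\le P_0$ and $\eta=\theta-Z$. Our test function is
\[
\Phi(s,x,\theta)=e^U\big(\eta+P^2A(\eta)\big),\qquad A(\eta)=2\beta\big(\eta^2-(|\eta|-R)_+^2\big),
\]
where $R\ge1$ is a constant. Note that $|A|\le4R|\eta|$, $|A'|\le4R$ and $|A''|\le4$. For large $T$, it follows that $\Phi$ has the sign of $\eta$ and that $|\Phi|\le2e^U|\eta|$.

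\begin{lemma}\label{lem:J}
There are $R\ge1$ and $\gamma>0$, depending only on $\beta$ and $\lambda$, such that for $T$ large
\[
\frac d{ds}\iint g\Phi\ge\gamma\iint ge^UP^2-\frac1\gamma\int_{\{\rho>\gamma P^2\}}e^{U-s}\frac{\rho^3}{P^2}\,dx .
\]
\end{lemma}

\begin{lemma}\label{lem:loss}
If $\beta$ is close enough to $1$ and $\e$ is small enough, then
\[
\int_0^T\!\!\int_{\{\rho>\gamma P^2\}}e^{U-s}\frac{\rho^3}{P^2}\,dx\,ds\le e^{o(T)},\qquad
\int_0^T\!\!\iint ge^UP^2\,ds\ge e^{\e^2T-o(T)} .
\]
\end{lemma}

We prove these lemmas in the last two subsections, after drawing their consequences.

\subsection{Proof of Proposition \ref{prop:lower}}

By \eqref{H}, $\iint g\Phi\ge-C\sqrt T$ at time $0$. The two lemmas then give $\iint g\Phi\ge2$ at time $T$, so that $\iint\theta g(T)e^U\ge1$. By the Cauchy--Schwarz inequality, \eqref{eq:upL} and \eqref{eq:mom},
\[
\iint_{\theta>T^2}\theta g(T)e^U\le e^{\Lambda(T,2P_0)/2}\Big(\iint_{\theta>T^2}\theta^2g(T)\Big)^{1/2}\le Ce^{CT-T^2/4}.
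\]
Hence, for large $T$,
\begin{equation}\label{eq:mass}
\iint g(T)e^U\ge\tfrac12T^{-2}.
\end{equation}

We claim that the complement of $I=\{x:|xT^{-5/4}-y|\le\alpha\}$ contributes at most $e^{-cT}$ to \eqref{eq:mass}. For $x\le VT/2$ this is clear, because $U\le-P_0VT/2=-y^2T/(8\e)$. For $x\ge VT/2$ we have $v(T,x)\ge T/7$. If in addition $x\notin I$, then $|2VT/x-1|\ge\alpha/(y+\alpha)$. For $\beta$ close to $1$, \eqref{eq:Uv} then gives
\[
U\le5a\e^2T+(1-3\delta_1)v(T,x),
\]
with $\delta_1>0$ depending only on $y$ and $\alpha$. We apply \eqref{eq:tail} with $\delta$ small, and take $\e$ small. The part of $[x,x+1]$ outside $I$ then contributes at most $Ce^{-\delta_1v(T,x)}$. Summing over such intervals proves the claim.

On $I$, \eqref{eq:Uv} gives $U\le T\big(5a\e^2+\beta^{-2/3}((y+\alpha)/y_c)^{4/3}\big)$. Since $f(T)=e^Tg(T)$, the proposition follows from \eqref{eq:mass} by letting $T\to\infty$, then $\e\to0$, then $\beta\to1$.\qed

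\subsection{Proof of Theorem \ref{thm:front}--(ii) and (iii)}

The upper bound in (ii) follows from \eqref{eq:tail} and \eqref{eq:poly}. For $y\ge y_c$, the lower bound is Proposition \ref{prop:lower} applied at $y+\alpha$, with $\alpha\to0$. For $y<y_c$ it follows from the case $y=y_c$.

In (iii), the inequality $\limsup X_m(t)t^{-5/4}\le y_c$ follows from (i). Suppose that the lower bound fails. Then there are $y\in(0,y_c)$ and arbitrarily large $T$ such that $\rho(s,x)<m$ for all $0<s\le T$ and $x\ge yT^{5/4}$. Fix $\tau<1$ with $y<y_c\tau^{5/4}$, and $\delta\in(0,1-m)$. Set
\[
J(s)=\iint f(s)\,w(\theta)\,(x-yT^{5/4})_+^3,\qquad w(\theta)=\theta-1+\frac{\delta\lambda}{\sqrt{2\pi}} .
\]
For $\bar\theta\ge1$ we have
\[
\int_1^\infty\Gamma(\theta-\bar\theta)w(\theta)\,d\theta\ge\max\Big\{\bar\theta-1,\frac\lambda{\sqrt{2\pi}}\Big\}\ge(1-\delta)w(\bar\theta).
\]
As $w$ is affine, $\int_1^\infty wB[f]\ge(1-\delta)\int_1^\infty wf$. The weight is convex in $x$, so diffusion increases $J$. Hence $J'\ge(1-\delta-m)J$ on $[\tau T,T]$. By (ii) at $y_c$ we have $J(\tau T)\ge e^{-o(T)}$, and so $J(T)\ge e^{cT}$.

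On the other hand, $J(T)^2\le C\iint\theta^2f(T)\int x^6\rho(T,x)\,dx$. The first factor is at most $T^4N(T)+Ce^{CT-T^2/2}$, by \eqref{eq:mom}. By (i) and \eqref{eq:poly}, both factors grow at most polynomially in $T$. This is a contradiction.\qed

\subsection{Proof of Lemma \ref{lem:J}}

By \eqref{eq:g},
\[
\frac d{ds}\iint g\Phi=\iint g\,(\p_s+\theta\p_x^2)\Phi+\iint(b-g)\Phi-\iint\rho g\Phi .
\]

\noindent{\em Diffusion.} We use $u=U$ as a variable and denote $\p_u$ by a prime. Then $\p_s=-ZP^2\p_u$ and $\p_x^2=P^2(\p_u^2-(Z'/Z)\p_u)$. For any function $F(u,\theta)$,
\[
(\p_s+\theta\p_x^2)(e^uF)=e^uP^2\Big[\Big(\eta-\frac{\theta Z'}Z\Big)F+\Big(Z+2\eta-\frac{\theta Z'}Z\Big)F'+\theta F''\Big].
\]
For $F=\eta$, \eqref{eq:Z} shows that the bracket equals $\eta^2-ZZ'+O(\theta_0^{-1}(1+\eta^2))$. For $F=P^2A(\eta)$ we have $|F|+Z|F'|+Z|F''|\le CRP_0^2(1+|\eta|)$, so the bracket is $O(RP_0^2(1+\eta^2))$. Therefore
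\[
(\p_s+\theta\p_x^2)\Phi\ge e^UP^2\big[\eta^2-2\beta^2\lambda^2-o(1)(1+\eta^2)\big].
\]

\noindent{\em Reproduction.} Since $\Phi\le0$ for $\theta\le1$, extending the integral of $(b-g)\Phi$ to $\theta\in\R$ can only decrease it. The function $E(\eta)=(|\eta|-R)_+^2$ is convex and $E''\le2\eta^2/R^2$. Hence
\[
\Gamma*E-E=\frac12\int_0^{\lambda^2}\Gamma_\tau*E''\,d\tau\le\frac{\lambda^2}{R^2}(\lambda^2+\eta^2).
\]
By \eqref{eq:modes}, \eqref{eq:convex} and $\operatorname{Var}(q)\le\int q\eta^2$, we obtain
\[
\iint(b-g)\Phi\ge\iint ge^UP^2\Big[2\beta\lambda^2-\beta\eta^2-\frac{2\lambda^2}{R^2}(\lambda^2+\eta^2)\Big].
\]
The main terms of the two brackets add up to $(1-\beta)(\eta^2+2\beta\lambda^2)$. If $R$ and then $T$ are large, diffusion and reproduction thus contribute at least $2\gamma\iint ge^UP^2(1+\eta^2)$, for some $\gamma=\gamma(\beta,\lambda)>0$.

\medskip\noindent{\em Competition.} We have $\rho\Phi\le2e^U\rho|\eta|\le e^U(\gamma P^2\eta^2+\gamma^{-1}\rho^2P^{-2})$. Where $\rho\le\gamma P^2$, the last term in the parenthesis is at most $\gamma P^2$. Since $\int g\,d\theta=e^{-s}\rho$, the lemma follows.\qed

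\subsection{Proof of Lemma \ref{lem:loss}}

\noindent{\em The loss term.} Choose $y'\in(y_c,y)$ close to $y_c$, and $\delta_2>0$, so that for all $\beta$ close to $1$
\[
\beta^{-2/3}\big(1-(y/y'-1)^2\big)_+^{2/3}(y'/y_c)^{4/3}\le1-\delta_2 .
\]
Since $Z^2\le\theta_0^2+4\lambda^2U_+$, we have $P^{-2}\le C(T+|x|)$. By Theorem \ref{thm:front}(i), for $T$ large, the set $\{\rho>\gamma P^2\}$ is contained in $\{|x|\le y's^{5/4}+T\}$. By \eqref{eq:poly}, the integral of $\rho^3P^{-2}$ over this region is polynomial in $T$. In this region
\[
U(x-Vs)\le U(\zeta_s)+P_0T=U(\zeta_s)+o(T),\qquad\zeta_s=y's^{5/4}-Vs .
\]
It is thus enough to show that $U(\zeta_s)\le s$ for $0\le s\le T$. If $\zeta_s\le0$, then $U(\zeta_s)\le0$. Otherwise $s\ge T/16$. As $2Vs/(y's^{5/4})\ge y/y'>1$, \eqref{eq:Uv} gives $U(\zeta_s)\le5a\e^2T+(1-\delta_2)s$. This is at most $s$ when $\e$ is small.

\medskip\noindent{\em The gain term.} We follow the individuals born before time $1$ with a trait $\theta\in[2\theta_0,2\theta_0+1]$. For $s\in[\frac14,\frac12]$ and $|x|\le1$ we have $\int_1^{R_0}g\,d\theta'\ge c$ and $\rho\le C$, so that $b(s,x,\theta)\ge c\,\Gamma(\theta)$. Duhamel's formula gives
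\[
g(1,x,\theta)\ge\exp\big(-2\theta_0^2/\lambda^2-o(T)\big)\qquad\text{for }0\le x\le3\sqrt T .
\]
Let $x'=x-4Vs-\sqrt T$, and consider the strip $0\le x'\le\sqrt T$, $1\le s\le T$. There $x\ge\max\{2ys^{5/4},\sqrt T\}$, so $\rho\le1$ by Theorem \ref{thm:front}(i). Thus $g(\cdot,\cdot,\theta)$ is a supersolution of $w_s=\theta w_{xx}-2w$ in the strip. The function
\[
w=\exp\Big(-\frac{2Vx'}\theta-\Big(\frac{4V^2}\theta+\frac{\pi^2\theta}T+2\Big)s\Big)\sin\frac{\pi x'}{\sqrt T}
\]
solves this equation, vanishes on the sides of the strip and is at most $1$. By comparison, in the middle third of the strip,
\[
g(s,x,\theta)\ge\exp\Big(-\frac{2\theta_0^2}{\lambda^2}-\frac{2V^2s}{\theta_0}-2s-o(T)\Big).
\]
Take $s\in[s_0,s_0+1]$, with $s_0=a\theta_0^3/V^2=4a\e^3T/y^2$. In the strip we then have $P_0(x-Vs)=3a\theta_0^2+o(T)\le4a\theta_0^2$. Hence $U=3a\theta_0^2+o(T)$ and $P=P_0$. In the middle third we obtain
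\[
\log(ge^UP^2)\ge\Big(a-\frac2{\lambda^2}\Big)\theta_0^2-2s_0-o(T)=\Big(2\e^2-\frac{8a\e^3}{y^2}\Big)T-o(T).
\]
For $\e$ small, integrating over these $(s,x,\theta)$ gives the result.\qed

\section{Proof of Theorem \ref{thm:trait}}\label{sec:trait}

For $k>0$ let $y_k=12\lambda^2k^3$, so that $(y_k/y_c)^{4/3}=9\lambda^2k^4$. Whenever $y_k>y_c$, we have
\begin{equation}\label{eq:limL}
\lim_{t\to\infty}t^{-1}\Lambda(t,kt^{-1/4})=3\lambda^2k^4 .
\end{equation}
The upper bound is \eqref{eq:upL}. The lower bound follows by restricting the integral to $x\ge y_kt^{5/4}$ and using Theorem \ref{thm:front}(ii).

The functions in \eqref{eq:limL} are convex in $k$, so they converge locally uniformly, together with their derivatives. By Chernoff's bound, the event $|xt^{-5/4}-y_k|>\alpha$ has exponentially small probability under $\langle\cdot\rangle_{t,kt^{-1/4}}$, for every $\alpha>0$ and locally uniformly in $k$. This proves the statement on $x$. Moreover \eqref{eq:Lambda} gives, locally uniformly in $k$,
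\begin{equation}\label{eq:second}
\langle\theta^2\rangle_{t,kt^{-1/4}}\le(6\lambda^2k^2)^2\,t+o(t).
\end{equation}

Now let $y_k=y$ and $p=kT^{-1/4}$, and set $\bar z(s)=\langle\theta\rangle_{s,p}$. Fix $\tau<1$ with $\tau^{3/4}y>y_c$. For $s\in[\tau T,T]$ we have $p=k_ss^{-1/4}$ with $y_{k_s}\ge\tau^{3/4}y$. The concentration just proved, Theorem \ref{thm:front}(i) and \eqref{eq:poly} give $\langle\rho^2\rangle_{s,p}\le e^{-cT}$. By \eqref{eq:modes}, births do not change the mean trait, except for the loss of offspring with $\theta\le1$, which increases it. Hence, using \eqref{eq:second},
\[
\bar z'\ge p^2\langle(\theta-\bar z)^2\rangle_{s,p}-\langle\rho(\theta-\bar z)\rangle_{s,p}\ge-\langle\rho\theta\rangle_{s,p}\ge-e^{-cT}.
\]
Thus $\bar z(s)\le\bar z(T)+1$ on $[\tau T,T]$. By \eqref{eq:limL} and \eqref{eq:Lambda},
\[
3\lambda^2k^4(1-\tau^2)T+o(T)=\Lambda(T,p)-\Lambda(\tau T,p)\le k^2(1-\tau)\sqrt T\,\big(\bar z(T)+1\big).
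\]
Letting $T\to\infty$ and then $\tau\to1$, we find $\liminf\bar z(T)/\sqrt T\ge6\lambda^2k^2$. With \eqref{eq:second}, this shows that $\theta/\sqrt T$ converges in mean square to $6\lambda^2k^2=(3\lambda^2y^2/2)^{1/3}$.\qed

\appendix
\section{The Cauchy problem}\label{app}

Let $S_t$ be the convolution in $x$ with $\Gamma_{2\theta t}$. A mild solution is a nonnegative $f\in C([0,\infty);L^1)$, with $\rho$ bounded on bounded time intervals, such that
\[
f(t)=S_tf_0+\int_0^tS_{t-s}\big(B[f]-\rho f\big)(s)\,ds .
\]
The next two paragraphs apply both on $\R$ and on $\TT_L$.

\medskip\noindent{\em Existence and uniqueness.} Fix $\Upsilon>0$. On nonnegative functions in $L^1$, the map $B$ is $3$-Lipschitz and the map $f\mapsto\min(\rho,\Upsilon)f$ is $2\Upsilon$-Lipschitz. The nonnegative iterates defined by $f^0=0$ and
\[
f^{n+1}(t)=e^{-\Upsilon t}S_tf_0+\int_0^te^{-\Upsilon(t-s)}S_{t-s}\big(B[f^n]+(\Upsilon-\rho^n)_+f^n\big)(s)\,ds
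\]
therefore converge to the unique solution of \eqref{eq:main} with $\min(\rho,\Upsilon)f$ in place of $\rho f$. Its mass is at most $N_0e^t$. Since $\theta\ge1$,
\[
\rho(t,x)\le\int\sup_xf_0\,d\theta+C\int_0^t\big(1+(t-s)^{-1/2}\big)N_0e^s\,ds\le Ce^t,
\]
independently of $\Upsilon$ and $L$. On a given time interval the truncation is thus inactive for $\Upsilon$ large. This gives global existence and uniqueness. Duhamel's formula shows that $\rho$ is continuous and positive for $t>0$.

\medskip\noindent{\em Proof of Lemma \ref{lem:basic}.} We have $b\le\Gamma(0)e^{-t}\rho\le C$, so $g\le C$ by \eqref{eq:g}. For $0\le s\le t$ let $w_s=\cosh(px)\exp((k+p^2(t-s))\theta)$. Then $S_{s-s'}w_s\le w_{s'}$ for $s'\le s$. On $\TT_L$ this holds because the periodic extension of $\cosh(px)$ lies below $\cosh(px)$. By \eqref{eq:convex}, $\iint w_sB[f^n]\le\varkappa\iint w_sf^n$ with $\varkappa=e^{\lambda^2K^2/2}$. Induction on $n$ gives $\iint w_sf^n(s)\le e^{\varkappa s}\iint w_0f_0$, and \eqref{eq:mom} follows from Fatou's lemma.\qed

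\medskip\noindent{\em Proof of Lemma \ref{lem:torus}.} We mollify $f_0$ at scale $1/L$ and add $e^{-2L}$ times a fixed smooth nonnegative function of $\theta$, which is positive on $[1,2]$ and vanishes for $\theta\ge R_0+1$. This defines $f^L(0)$, and (ii) holds.

The periodization of $f$ solves the truncated equation on $\TT_L$ up to an error in the reaction term. By the Lipschitz bounds above, the $L^1$ norm of this error is at most $C_\Upsilon\iint_{|x|>L}f$. Gronwall's lemma gives (i).

On $[0,T]$ we have $f^L\ge c$ for $\theta\in[1,2]$. Hence $\rho^L\ge c$ and $B[f^L]\ge c\,\Gamma(\theta)$, which gives the lower bounds in (iii). Next consider the norms $\|f\|_n=\int e^\theta\|f(\cdot,\theta)\|_{C^n(\TT_L)}d\theta$. They are not increased by $S_t$, and the reaction term is locally Lipschitz for each of them on $\{\min\rho>0\}$. The norm $\|f^L\|_0$ is bounded on $[0,T]$, by the argument used for $\rho$ and by \eqref{eq:mom}. For $n\ge1$, the $n$-th derivative in $x$ of the reaction term is linear in $\p_x^nf^L$, up to products of lower derivatives. By induction and Gronwall's lemma, all the norms $\|f^L\|_n$ are bounded on $[0,T]$.

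Since $|\p_\theta^j\Gamma(\theta-\bar\theta)|\le C_je^{-\theta}e^{\theta_1/2}e^{\theta_2/2}$, it follows that $|\p_x^n\p_\theta^jB[f^L]|\le Ce^{-\theta}$. Finally, $\p_\theta^jf^L$ solves a linear heat equation with potential $\rho^L$ and source $\p_\theta^jB[f^L]+j\,\p_x^2\p_\theta^{j-1}f^L$. Its initial datum vanishes for $\theta\ge R_0+1$. Induction on $j$ gives the upper bounds in (iii).\qed

\end{document}
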